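\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,cite,geometry,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sY}{\mathsf{Y}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}

\title{\bf Three-Charge Multi-Boundary $AdS_5$ Black Holes\\ and Spinning, Accelerating Plasma Balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct exact black holes of five-dimensional $U(1)^3$ gauged supergravity dual to a plasma in Minkowski spacetime that spins, accelerates along its axis and carries three independent R-charges. A solution exists for any nonzero angular velocity, any acceleration and any chemical potentials, at every temperature not smaller than the largest of these scales. Its horizon is analytic, its exterior is nonsingular and stably causal, and it has a second conformal boundary that is locally $dS_3\times\mathbb{R}$. The fields are written in terms of two $3\times3$ matrices, one for each boundary, and the field equations are verified analytically. We obtain the dual energy-momentum tensor and currents, including the chiral vortical effect to all orders in the angular velocity. We also find smooth supersymmetric solitons and supersymmetric black holes with two boundaries.
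\end{abstract}

\tableofcontents

\section{Introduction and Discussion}

The matter created in a non-central heavy-ion collision has a very large vorticity \cite{STAR}. It also accelerates and carries conserved charges. All three effects are compatible with global equilibrium, which only requires the inverse temperature four-vector to be a Killing vector \cite{Becattini}. A generic Killing vector of Minkowski spacetime is a boost plus a rotation around the boost axis. We therefore use
\begin{equation}\label{mink}
\dd\bar s^2=-(1+az)^2\dd t^2+\dd z^2+\dd w^2+w^2\dd\phi^2\,,\qquad \xi=\partial_t+\omega\,\partial_\phi\,,
\end{equation}
and take the inverse temperature four-vector to be $\xi/T$. For $\mathcal N=4$ super Yang--Mills theory such an equilibrium has six parameters: the temperature $T$, the angular velocity $\omega$, the acceleration $a$ and three R-charge chemical potentials $\mu_i$.

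Anabal\'on, Buckle, Fullgraff and Oyarzo \cite{ABFO} recently gave an exact gravity dual for $a=\mu_i=0$, following work in one dimension less \cite{AN1,AN2}. In their solution the Lorentz factor of the plasma becomes a bulk coordinate, and the edge of the plasma opens into a second conformal boundary. They left the charged case and the existence of non-trivial supersymmetric solutions for future work.

Here we solve the six-parameter problem. We show that whenever
\begin{equation}\label{range}
\omega\neq0\,,\qquad T\geq\max\left(|\omega|,|a|,|\mu_1|,|\mu_2|,|\mu_3|\right),
\end{equation}
there is an explicit black hole of $U(1)^3$ gauged supergravity with the following properties.
\begin{enumerate}
\item It has a conformal boundary that is a region of \eqref{mink} containing the rotation axis, with no scalar sources and no external field strengths.
\item It has an analytic Killing horizon generated by $\xi$, with temperature $T$ and chemical potentials $\mu_i$.
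\item Its exterior has no singularities and admits a global time function.
\item It has a second conformal boundary, which is locally $dS_3\times\mathbb R$.
\end{enumerate}
The bound \eqref{range} is sufficient but not necessary. The black holes of \cite{ABFO} form a two-parameter subfamily of the solutions we construct.

The charged plasma is not a perfect fluid. For instance, at $a=0$ it carries currents along the axis,
\begin{equation}\label{cveintro}
\langle J_1^z\rangle=\frac{N^2}{4\pi^2}\,\frac{\mu_2\mu_3\,\omega}{1-\omega^2/\varrho^2}\,\gamma^4\,,
\end{equation}
and cyclically. Here $N$ is the number of colors, $\gamma$ is the Lorentz factor \eqref{lorentz}, and the scale $\varrho$ is fixed by the algebraic equation \eqref{temp}. This is the chiral vortical effect, exactly in $\omega$.

We also settle two further points raised in \cite{ABFO}. The conformal metric is continuous but not differentiable where the two boundaries meet, and the jump of the extrinsic curvature there determines the energy-momentum tensor. Non-trivial supersymmetric solutions exist, and they include both solitons and black holes.

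Our tool is a matrix form of the local solution, Eq.~\eqref{metric}. It has the structure of the ansatz with which Wu \cite{Wu} found the general three-charge black hole with a spherical horizon, extending \cite{CCLP}, and it has the same number of essential parameters. We therefore regard the generic \emph{local} solution as a reparameterization and continuation of Wu's, and claim no novelty for it. Its separability is also known \cite{BC,geod}. What we add is the matrix form, which covers the degenerate cases needed for a flat boundary, an analytic proof of the field equations, and the global solutions with their holography. In \cite{Wu} the general case was checked at numerical values of the parameters.

Among other earlier work, rotating fluids on spheres were matched to black holes in \cite{BLLM}, and rotating fluids on the plane and the hyperbolic plane in \cite{KM}. Vacuum rotating branes with non-compact horizons appear in \cite{Klemm}. For a positive cosmological constant, the vacuum Kerr--de Sitter-like metrics were classified by a boundary conformal Killing vector in \cite{MP}.

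Section 2 fixes the theory. Section 3 presents the solutions and establishes their regularity and thermodynamics. Section 4 describes the two boundaries, and Section 5 computes the one-point functions on each. Section 6 treats supersymmetry, and we conclude in Section 7. The two appendices verify the field equations and the supersymmetry conditions.

\section{Setup}

We work with the $U(1)^3$ truncation of type IIB supergravity on $S^5$ \cite{Cvetic}, with the $AdS_5$ radius set to one. Up to boundary terms, the action is
\begin{equation}
S=\frac1{2\kappa}\int\dd^5x\sqrt{-g}\Big[R-\sum_{i=1}^3\Big(\frac12(\partial\ln X_i)^2+\frac{(F^i)^2}{4X_i^2}-\frac4{X_i}\Big)\Big]-\frac1{2\kappa}\int A^1\wedge F^2\wedge F^3\,,
\end{equation}
where $F^i=\dd A^i$, $X_1X_2X_3=1$ and $\kappa=4\pi^2/N^2$. Throughout, $(i,j,k)$ is a permutation of $(1,2,3)$, and these labels are summed only when indicated. The field equations are
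\begin{align}
&\partial_\mu\big(\sqrt{-g}\,X_i^{-2}F^{i\mu\nu}\big)=\tfrac14\varepsilon^{\nu\alpha\beta\gamma\delta}F^j_{\alpha\beta}F^k_{\gamma\delta}\,,\label{maxwell}\\
&\Box\ln X_i+\tfrac12X_i^{-2}(F^i)^2-4X_i^{-1}\quad\text{is independent of }i\,,\label{scalar}\\
&R_{\mu\nu}=\sum_i\Big[\tfrac12\partial_\mu\ln X_i\,\partial_\nu\ln X_i+\tfrac12X_i^{-2}\big(F^i_{\mu\rho}F^i_\nu{}^\rho-\tfrac16g_{\mu\nu}(F^i)^2\big)-\tfrac43X_i^{-1}g_{\mu\nu}\Big]\,,\label{einstein}
\end{align}
with $\varepsilon$ the permutation symbol.

\section{The Geometry}

We use positively oriented coordinates $(y,x,\psi^a)$, where $\psi^a=(\tau,\zeta,\varphi)$ are Killing directions. On the space of Killing vectors we introduce the constant metric $\eta=-\dd\tau^2+\dd\zeta^2+\dd\varphi^2$. We denote it by a dot and use it to identify vectors with one-forms and self-adjoint matrices with quadratic forms. The cross product is defined by $u\cdot(v\times v')=\det(u,v,v')$, and $\adj$ is the adjugate matrix.

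Let $\sA$ and $\sB$ be constant $3\times3$ matrices, self-adjoint with respect to $\eta$, such that $\sC=\sA+\sB$ has real eigenvalues $c_i$. Define
\begin{equation}
\begin{gathered}
\sP=x+\sA\,,\qquad\sQ=y+\sB\,,\qquad\sS=\sP+\sQ\,,\\
p=\det\sP\,,\qquad q=\det\sQ\,,\qquad H_i=x+y+c_i\,,\qquad H=\det\sS=H_1H_2H_3\,.
\end{gathered}
\end{equation}
Let $v_i$ be real vectors such that
\begin{equation}\label{vcond}
\sC v_i=c_iv_i\,,\qquad v_i\otimes v_i=\adj(\sC-c_i)\,,\qquad v_j\times v_k=(c_j-c_k)\,v_i\,.
\end{equation}
For distinct eigenvalues the second condition is the normalization $v_i\cdot v_i=(c_i-c_j)(c_i-c_k)$. If eigenvalues coincide, we require the data to be a limit of possibly complex data with distinct eigenvalues. This holds in all the families below. The solution is
\begin{align}
\dd s^2&=H^{1/3}\left[\frac{\dd x^2}{4p}+\frac{\dd y^2}{4q}+\dd\psi\cdot\sN\,\dd\psi\right],\qquad \sN=\big(\sP^{-1}+\sQ^{-1}\big)^{-1}\,,\label{metric}\\
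A^i&=\frac{\sQ v_i\cdot\dd\psi}{H_i}\,,\qquad X_i=\frac{H^{1/3}}{H_i}\,.\label{matter}
\end{align}
Appendix \ref{app:eom} proves that these fields solve \eqref{maxwell}--\eqref{einstein}. Since $\sN=\sP\sS^{-1}\sQ=\sQ-\sQ\sS^{-1}\sQ$, we have
\begin{equation}\label{inverse}
\sqrt{-g}=\tfrac14H^{1/3}\,,\qquad H^{1/3}g^{-1}=\big(4p\,\partial_x^2+\sP^{-1}\big)+\big(4q\,\partial_y^2+\sQ^{-1}\big)\,.
\end{equation}
For $\sC=0$ the metric is $AdS_5$ in ellipsoidal coordinates, or in a limit of them. The exchange $(x,\sA)\leftrightarrow(y,\sB)$ preserves the metric and the scalars, and reverses the sign of $A^i$ up to a gauge transformation.

\subsection{The black holes}

Choose $\chi>0$, $0\leq\epsilon<1$ and real numbers $\lambda_i,\nu_i$ with
\begin{equation}\label{nu}
\nu_i^2=1-\lambda_j\lambda_k\,.
\end{equation}
We abbreviate $\theta=\tanh\chi$, $\sigma=\sinh\chi\cosh\chi$, $\Lambda_1=\lambda_1+\lambda_2+\lambda_3$ and $\Lambda_3=\lambda_1\lambda_2\lambda_3$, and we use the orthonormal frame
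\begin{equation}
e_0=\cosh\chi\,\partial_\tau+\sinh\chi\,\partial_\varphi\,,\qquad e_1=\sinh\chi\,\partial_\tau+\cosh\chi\,\partial_\varphi\,,\qquad e_2=\partial_\zeta\,.
\end{equation}
We take $\sB=\diag(0,-\epsilon,-1)$ in the basis $(\partial_\tau,\partial_\zeta,\partial_\varphi)$. The matrix $\sA$ annihilates $e_0$ and acts on $(e_1,e_2)$ as
\begin{equation}\label{M}
\sM=\begin{pmatrix}\sigma(\theta+\theta^{-1}+\Lambda_1-\Lambda_3)&\sigma\nu_1\nu_2\nu_3\\ \sigma\nu_1\nu_2\nu_3&\sigma(\theta+\Lambda_3)+\epsilon\end{pmatrix}.
\end{equation}
In the frame $(e_0,e_1,e_2)$ we then have
\begin{equation}\label{C}
\sC=\sigma\theta+\sigma\begin{pmatrix}0&1&0\\-1&\Lambda_1-\Lambda_3&\nu_1\nu_2\nu_3\\0&\nu_1\nu_2\nu_3&\Lambda_3\end{pmatrix},\qquad c_i=\sigma(\theta+\lambda_i)\,,\qquad v_i=\sigma\begin{pmatrix}\nu_i\\ \nu_i\lambda_i\\ \nu_j\nu_k\end{pmatrix}.
\end{equation}
The conditions \eqref{vcond} follow from $\det(e_0,e_1,e_2)=-1$ and from three consequences of \eqref{nu},
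\begin{equation}
\begin{gathered}
\nu_j^2\nu_k^2-\nu_i^2(1-\lambda_i^2)=(\lambda_i-\lambda_j)(\lambda_i-\lambda_k)\,,\\
\lambda_j\nu_j^2-\lambda_k\nu_k^2=\lambda_j-\lambda_k\,,\qquad\nu_j^2-\nu_k^2=\lambda_i(\lambda_j-\lambda_k)\,.
\end{gathered}
\end{equation}
The metric functions are $p=x\det(x+\sM)$ and $q=y(y-\epsilon)(y-1)$, and
\begin{equation}\label{detM}
\det\sM=\frac{\sigma^2}{\theta}\prod_i(\theta+\lambda_i)+\epsilon\,\sM_{11}\,.
\end{equation}
Finally, we introduce a scale $\Omega>0$ and set $\tau=\Omega t$ and $\varphi=\phi/\sqrt{1-\epsilon}$. The exterior is
\begin{equation}
x>0\,,\qquad y\geq1\,,\qquad t,\zeta\in\mathbb R\,,\qquad\phi\sim\phi+2\pi\,.
\end{equation}

\subsection{Regularity and causality}\label{sec:reg}

The only condition we need is that $\sM$ be positive definite. It holds whenever all $\lambda_i>0$, because then $\Lambda_1-\Lambda_3=\lambda_1\nu_1^2+\lambda_2+\lambda_3>0$, so that $\sM_{11}$ and \eqref{detM} are positive. For $x>0$ it implies
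\begin{equation}\label{Ptt}
\sP^{-1}(\dd\tau,\dd\tau)=-\frac{\cosh^2\chi}{x}+\sinh^2\chi\,\big[(x+\sM)^{-1}\big]_{11}<-\frac1x\,.
\end{equation}

We first show that the zeros of $H$ lie behind the horizon. On $y=1$ we have $\sQ=\diag(1,1-\epsilon,0)$, and expanding $\det(\sP+\sQ)$ gives
\begin{equation}
H=p\left[1-\sP^{-1}(\dd\tau,\dd\tau)+(1-\epsilon)\sP^{-1}(\dd\zeta,\dd\zeta)\right]+(1-\epsilon)\left(x+\sM_{11}\cosh^2\chi\right).
\end{equation}
The first term is positive for $x>0$ and the second for $x\geq0$. The $H_i$ are real, depend only on $x+y$ and are positive at infinity. Hence $H_i>0$ for all $x\geq0$, $y\geq1$. The fields are therefore analytic for $x>0$, $y>1$. The metric is nondegenerate there, and it is Lorentzian because $\sN\simeq\sQ$ at large $x$.

Next, \eqref{inverse} and \eqref{Ptt} give
\begin{equation}
H^{1/3}g^{\tau\tau}<-\frac1x-\frac1y<0\,.
\end{equation}
Thus $t$ is a time function. The exterior is stably causal and contains no closed causal curves.

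It remains to examine $x=0$ and $y=1$. Define
\begin{equation}\label{horizon}
\xi=\frac{\Omega\,e_0}{\cosh\chi}=\partial_t+\omega\,\partial_\phi\,,\qquad\omega=\theta\,\Omega\sqrt{1-\epsilon}\,,\qquad T=\frac{\Omega\sqrt{\det\sM}}{2\pi\cosh\chi}\,,
\end{equation}
and introduce coordinates through $UV=-x$, $V/U=-e^{4\pi Tt}$ and $\mathrm x_1+\mathrm i\,\mathrm x_2=\sqrt{y-1}\,e^{\mathrm i(\phi-\omega t)}$. The Killing vectors, $x\partial_x$ and $(y-1)\partial_y$ are analytic in this chart. The only terms of \eqref{inverse} that could be singular combine into
\begin{align}
4p\,\partial_x^2-\frac{e_0^2}{x}&=-4\det\sM\;\partial_U\partial_V+4(x+\tr\sM)(x\partial_x)^2\,,\\
4q\,\partial_y^2+\frac{\partial_\varphi^2}{y-1}&=(1-\epsilon)\big(\partial_{\mathrm x_1}^2+\partial_{\mathrm x_2}^2\big)+4(y+1-\epsilon)\big((y-1)\partial_y\big)^2\,.\label{axis}
\end{align}
The Jacobian is constant, so the metric is analytic and nondegenerate. Hence $y=1$ is a smooth axis, and $x=0$ is a bifurcate Killing horizon of $\xi$ with temperature $T$.

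For the gauge fields we have
\begin{equation}\label{mu}
\iota_\xi A^i=-\mu_i\Big(1-\frac{x}{H_i}\Big)\,,\qquad\mu_i=\Omega\,\nu_i\sinh\chi\,,
\end{equation}
and $A^i_\phi\propto(y-1)/H_i$. So $A^i+\mu_i\dd t$ is analytic on the horizon and on the axis. It tends to $\mu_i\dd t$ as $x\to\infty$, which identifies the $\mu_i$ as the chemical potentials.

The curvature approaches that of $AdS_5$ in every asymptotic direction. If only one of $x,y$ is large, this follows from the conformal compactifications of Section \ref{sec:bdry}. If both are large, we use the frame
\begin{equation}
2x\sqrt{\frac{x}{x+y}}\,\partial_x\,,\qquad2y\sqrt{\frac{y}{x+y}}\,\partial_y\,,\qquad\frac{\partial_{\psi^a}}{\sqrt{xy}}\,.
\end{equation}
It is orthonormal for the $AdS_5$ metric with $\sA=\sB=0$, and its structure functions and their frame derivatives are bounded. In this frame \eqref{metric} differs from that metric by $\mathcal O(1/x+1/y)$, together with all frame derivatives. The same estimate then holds for the curvature.

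\subsection{Prescribing the equilibrium}

We will see in Section \ref{sec:bdry} that the acceleration is $a=\Omega\sqrt\epsilon$. In terms of $\varrho=\Omega\sinh\chi$, Eqs.~\eqref{detM}, \eqref{horizon} and \eqref{mu} become
\begin{gather}
\theta^2=\frac{\varrho^2-\omega^2}{\varrho^2+a^2}\,,\qquad\nu_i=\frac{\mu_i}{\varrho}\,,\label{invert}\\
(2\pi T)^2=\frac{\varrho^2}{\theta}\prod_i(\theta+\lambda_i)+a^2\left[1+\theta^2+\theta(\Lambda_1-\Lambda_3)\right].\label{temp}
\end{gather}
Now prescribe $\omega\neq0$, $a$ and $\mu_i$. A reflection of $z$ or $\phi$ combined with $A^i\to-A^i$ is a symmetry of the theory, so we may assume $\omega>0$ and $a\geq0$. For every $\varrho>\max(\omega,|\mu_i|)$ we define $\theta$ and $\nu_i$ by \eqref{invert} and set
\begin{equation}\label{branch}
\lambda_i=\sqrt{\frac{(1-\nu_j^2)(1-\nu_k^2)}{1-\nu_i^2}}\,,\qquad\Omega^2=\frac{\varrho^2(a^2+\omega^2)}{\varrho^2-\omega^2}\,,\qquad\epsilon=\frac{a^2}{\Omega^2}\,.
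\end{equation}
These data satisfy \eqref{nu}, $\lambda_i>0$ and $\epsilon<1$. They give a regular black hole with the prescribed $\omega$, $a$ and $\mu_i$. Its temperature is continuous in $\varrho$ and diverges as $\varrho\to\infty$.

Let $T_*$ be the maximum appearing in \eqref{range}. At $\varrho^2=2T_*^2$ we have $1/3\leq\theta^2<1$, $\lambda_i\leq\sqrt2$, $\lambda_j\lambda_k\leq1$ and $\Lambda_3\leq1$. Therefore
\begin{equation}
(2\pi T)^2\leq\left[2\big(4+3\sqrt2+\sqrt3\big)+2+3\sqrt2\right]T_*^2<27\,T_*^2<(2\pi T_*)^2\,.
\end{equation}
By the intermediate value theorem, every temperature in the range \eqref{range} is attained.

\subsection{Neutral and static limits}

For $\epsilon=\nu_i=0$ and $\lambda_i=1$, write $\theta=r_+^2/(1+r_+^2)$. Then
\begin{equation}\label{neutral}
\sC=r_+^2+m\,\ell\otimes\ell\,,\qquad\ell=\partial_\tau+\partial_\varphi\,,\qquad m=r_+^2(1+r_+^2)\,.
\end{equation}
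After the substitutions $x=r^2-r_+^2$, $y\to y^2$ and $\zeta=\Omega z$, Eq.~\eqref{metric} is the metric of \cite{ABFO} with rotation parameter $\Omega$.

As a check on the charged case, take $a=0$, equal $\mu_i=\mu$ and $\omega\to0$. With $r_h^2=\varrho^2(1+\lambda_i)$, Eq.~\eqref{temp} becomes $2\pi T=2r_h-\mu^2/r_h$. This is the temperature of the planar Reissner--Nordstr\"om--AdS black hole.

\section{Conformal Boundary}\label{sec:bdry}

The metric is conformally compact at $x\to\infty$ and at $y\to\infty$, with defining functions $x^{-1/2}$ and $y^{-1/2}$. The boundary metrics are
\begin{equation}\label{bdry}
\dd s_x^2=\frac{\dd y^2}{4q}+\dd\psi\cdot\sQ\,\dd\psi\,,\qquad\dd s_y^2=\frac{\dd x^2}{4p}+\dd\psi\cdot\sP\,\dd\psi\,.
\end{equation}
Each depends on only one of the two matrices. It is thus also a boundary of a solution with $\sC=0$, and so it is conformally flat.

On the first boundary, set $a=\Omega\sqrt\epsilon$ and $\Omega_0=\Omega\sqrt{1-\epsilon}$, and define $(w,z)$ with $1+az>0$ by
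\begin{equation}\label{lorentz}
y=\gamma^2\equiv\left[1-\frac{\Omega_0^2w^2}{(1+az)^2}\right]^{-1},\qquad\zeta=\frac{\ln\left[(1+az)^2+a^2w^2\right]}{2\sqrt{\epsilon(1-\epsilon)}}\,.
\end{equation}
For $\epsilon=0$ the second relation is replaced by its limit $\zeta=\Omega z$. We find
\begin{equation}\label{W}
\dd s_x^2=W^2\,\dd\bar s^2\,,\qquad W=\frac{\Omega\,\gamma}{1+az}\,,
\end{equation}
with $\dd\bar s^2$ the flat metric \eqref{mink}. Indeed, with $\sinh\rho=aw/(1+az)$, both sides divided by $y$ equal $-\dd\tau^2+(\dd\rho^2+\sinh^2\!\rho\,\dd\phi^2)/\epsilon+(1-\epsilon)\cosh^2\!\rho\,\dd\zeta^2$.

The plasma fills the cone $\Omega_0w<1+az$, which is a cylinder when $a=0$. Since $\omega=\theta\,\Omega_0$, the orbits of $\xi$ at the edge move with speed $\theta<1$ relative to those of $\partial_t$.

For the second boundary, let $M_1\leq M_2$ be the eigenvalues of $\sM$. Let $(\tau',\zeta',\varphi')$ be Lorentz coordinates along $e_0$ and the two corresponding eigenvectors. With $u=1/(x+M_1)$,
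\begin{equation}\label{dS}
\begin{gathered}
\frac{\dd s_y^2}{x+M_1}=-f_1\,\dd\tau'^2+\frac{\dd u^2}{4f_1f_2}+f_2\,\dd\varphi'^2+\dd\zeta'^2\,,\\
f_1=1-M_1u\,,\qquad f_2=1+(M_2-M_1)u\,.
\end{gathered}
\end{equation}
The derivatives of $\sqrt{f_1}$ and $\sqrt{f_2}$ with respect to proper distance are $f_1'\sqrt{f_2}$ and $f_2'\sqrt{f_1}$. The first three terms therefore have constant sectional curvature $-f_1'f_2'=M_1(M_2-M_1)$. When all $\lambda_i>0$,
\begin{equation}
\sM_{11}-\sM_{22}=\cosh^2\chi-\epsilon+\sigma\left(\lambda_1\nu_1^2+\lambda_2\nu_2^2+\lambda_3\right)>0\,,
\end{equation}
so that $M_2>M_1>0$. This boundary is then locally $dS_3\times\mathbb R$.

To see how the two regions join, we divide the bulk metric by $xy$. We use the coordinate $u=1/y$ on the first boundary and $u=-1/x$ on the second. The boundary metric is
\begin{equation}
\frac{\dd u^2}{4\det(1+u\mathsf K)}+\dd\psi\cdot(1+u\mathsf K)\,\dd\psi\,,\qquad\mathsf K=\begin{cases}\sB\,,&u>0\,,\\-\sA\,,&u<0\,.\end{cases}
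\end{equation}
It is continuous and induces $\eta$ on the corner $u=0$. The extrinsic curvature of the corner is $\mathsf K$, which jumps by $\sC$. A Weyl rescaling that is continuous, and smooth on each side, can change the trace of the jump. It only rescales the traceless part
\begin{equation}
\hat\sC=\sC-\tfrac13\tr\sC\,.
\end{equation}
Hence no such representative is $C^1$ across the corner unless $\hat\sC=0$, in which case the bulk is locally $AdS_5$. This applies in particular to the solution of \cite{ABFO}.

\section{Holography}

We use the following standard results \cite{dHSS,BFS}. Let $\mathsf z$ be the Fefferman--Graham coordinate, and suppose that the scalar sources and the boundary field strengths vanish. Then the current is $1/\kappa$ times the $\mathsf z^2$ coefficient of the gauge field. The traceless part of the energy-momentum tensor is $2/\kappa$ times the traceless part of the coefficient $g_{(4)}$, plus local curvature terms of the boundary metric. Its trace is the conformal anomaly.

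The curvature terms and the anomaly cancel between two solutions with the same boundary metric. It is therefore enough to compare our solution with $AdS_5$.

\subsection{One-point functions at $x=\infty$}

Shift $x$ so that $\sC=\hat\sC$, and let $g_0$ be the $AdS_5$ metric with the same $\sB$ and with $\sA=-\sB$. The scalars behave as $X_i=1-c_i/x+\mathcal O(x^{-2})$. There is no logarithm, so these dimension-two operators are not sourced. The gauge fields are $A^i=\sQ v_i\cdot\dd\psi/x+\mathcal O(x^{-2})$.

The functions $p$ and $H^{1/3}$ differ from their $AdS_5$ values by factors $1+\text{const}/x^2+\mathcal O(x^{-3})$. The matrix $\sN$ differs by $\sQ\hat\sC\sQ/x^2+\mathcal O(x^{-3})$. A redefinition $x\to x+\text{const}/x$ removes the leading difference in $g_{xx}$. Along the boundary directions this leaves
\begin{equation}
g-g_0=\frac1x\left[\dd\psi\cdot\sQ\hat\sC\sQ\,\dd\psi+\text{const}\times\dd s_x^2\right]+\mathcal O(x^{-2})\,.
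\end{equation}
Since $\mathsf z^2\simeq1/x$, the bracket is the difference of the coefficients $g_{(4)}$. The trace of its first term is $\tr(\sQ\hat\sC)=\tr(\sB\hat\sC)$.

The difference of the two energy-momentum tensors is Weyl covariant, and that of $g_0$ vanishes in the flat frame. In Minkowski spacetime we thus obtain
\begin{equation}\label{vev}
\langle T^{\mu\nu}\rangle=\frac2\kappa\left[W^6\,\hat\sC^{\mu\nu}-\frac14W^4\tr(\sB\hat\sC)\,\bar g^{\mu\nu}\right],\qquad\langle J_i\rangle=\frac{W^4}{\kappa}\,v_i\,,
\end{equation}
where $\hat\sC^{\mu\nu}$ has components only along the Killing directions. Together with \eqref{C}, \eqref{invert}--\eqref{branch} and \eqref{W}, this gives the energy-momentum tensor and currents for all six parameters.

For $a=0$ the currents and the axial energy flux are
\begin{align}
\langle J_i\rangle&=\frac{N^2\gamma^4}{4\pi^2\theta^2}\Big\{\varrho^2\mu_i\big[(1+\theta\lambda_i)\,\partial_t+\Omega\,(\theta+\lambda_i)\,\partial_\phi\big]+\omega\,\mu_j\mu_k\,\partial_z\Big\}\,,\\
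\langle T^{tz}\rangle&=\frac{N^2\gamma^6}{2\pi^2\theta^2}\,\omega\,\mu_1\mu_2\mu_3\,,\qquad\theta^2=1-\frac{\omega^2}{\varrho^2}\,.
\end{align}
Each charge circulates with its own angular velocity, and the axial component is \eqref{cveintro}.

At first order in $\omega$ we have $\gamma=\theta=1$. The axial fluxes then agree with the chiral vortical coefficients of hydrodynamics \cite{Erdmenger,Banerjee,SS,Landsteiner}, which are fixed by the anomaly $\tr(Q_1Q_2Q_3)=N^2/2$.

\subsection{One-point functions at $y=\infty$}

The exchange symmetry of \eqref{metric} gives these without further calculation. Let $\tilde g$ be the $dS_3\times\mathbb R$ metric \eqref{dS} and let $\tilde W^2=x+M_1$. Relative to the locally $AdS_5$ filling of this boundary,
\begin{equation}
\langle T^{\mu\nu}\rangle=\frac2\kappa\left[\tilde W^6\,\hat\sC^{\mu\nu}-\frac14\tilde W^4\tr(\sA\hat\sC)\,\tilde g^{\mu\nu}\right],\qquad\langle J_i\rangle=-\frac{\tilde W^4}{\kappa}\,v_i\,.
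\end{equation}
Both energy-momentum tensors are built from $\hat\sC$, the jump of the extrinsic curvature at the corner.

In the neutral case \eqref{neutral} we have $\tr(\sA\hat\sC)=-\tr(\sB\hat\sC)=m$. The vector $\ell$ has norm $-1$ in $\dd s_x^2$ and $+1$ in $\dd s_y^2$. We recover the two results of \cite{ABFO}: a perfect fluid with pressure $m\Omega^4\gamma^4/2\kappa$, and an anisotropic fluid whose energy density and pressures are in the ratio $1:-1:-1:3$.

\section{Supersymmetry}\label{sec:susy}

We return to general $\sA$ and $\sB$, with real $c_i$. Suppose that a real Killing vector $K$ is null on both boundaries,
\begin{equation}\label{bps}
K\cdot K=K\cdot\sA K=K\cdot\sB K=0\,,
\end{equation}
and that $E=\sC K$ is not parallel to $K$. Then $E$ is spacelike, and we scale $K$ so that $E\cdot E=1$. Let $L$ be the null vector with $L\cdot K=1$ and $L\cdot E=0$. We choose the sign of $K$ so that $\det(K,E,L)=1$.

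Let $s_1,s_2,s_3$ be the elementary symmetric functions of the $c_i$. Self-adjointness and the characteristic polynomial of $\sC$ give $\sC E=L+s_1E-\frac12s_2K$ and $\sC L=-\frac12s_2E+s_3K$. It follows that
\begin{equation}\label{vbps}
v_i=L+c_iE+w_iK\,,\qquad w_i=c_jc_k-\tfrac12s_2\,,
\end{equation}
are real and satisfy \eqref{vcond}. Appendix \ref{app:susy} shows that the resulting solution has a local Killing spinor. On a simply connected analytic spacetime this spinor extends globally.

We give two regular families. In both, $0<\delta<\pi/2$ and
\begin{equation}
k=\cos\delta\,\partial_\zeta+\sin\delta\,\partial_\varphi\,,\qquad k_\perp=-\sin\delta\,\partial_\zeta+\cos\delta\,\partial_\varphi\,.
\end{equation}

\subsection{Solitons}

Take $\sB=\diag(0,0,-1)$, so that the first boundary is the flat cylinder of \cite{ABFO}. Let $\sA$ have eigenvalues $(m\sin^2\delta,\,0,\,m)$ on $(\partial_\tau,k,k_\perp)$, with $m>0$. Then \eqref{bps} holds with $K\propto\partial_\tau+\partial_\zeta$, and $\sC K$ has a nonzero $\varphi$ component.

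At $(x,y)=(0,1)$ the matrix $\sS$ is $1+m\sin^2\delta$ on $\partial_\tau$, and $m\,k_\perp\otimes k_\perp+\partial_\zeta\otimes\partial_\zeta$ on the orthogonal plane. Hence the $H_i$ are real and positive for $x\geq0$, $y\geq1$. By the computation in \eqref{axis}, $x=0$ is a second smooth axis once we identify
\begin{equation}
\psi\sim\psi+\frac{2\pi k}{m\sin\delta}\,.
\end{equation}
On the flat boundary this is a translation along $z$ combined with a rotation. The components $\iota_kA^i$ at $x=0$ and $A^i_\varphi$ at $y=1$ are constant, so they can be gauged away. The solution is a smooth, static, supersymmetric soliton on $\mathbb R\times\mathbb R^4$.

\subsection{Black holes}

Now take
\begin{equation}
\sB=\diag(0,\tan^2\delta,-1)\,,\qquad\sA=m_1\,K_0\otimes K_0+m_2\,k_\perp\otimes k_\perp\,,\qquad K_0=\partial_\tau+k\,,
\end{equation}
with $m_1,m_2>0$. Then \eqref{bps} holds with $K\propto K_0$, and $\sC K_0=\sB K_0$ is not parallel to $K_0$. The axis $y=1$ is smooth when $\varphi$ has period $2\pi\cos\delta$. The argument below \eqref{dS} shows that $\dd s_x^2/y$ is now locally $\mathbb R\times S^3$.

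At $(x,y)=(0,1)$ we have $\sS=\diag(1,\sec^2\delta,0)+\sA$ and $H=m_1\tan^2\delta+m_2>0$. For small $m_1$ and $m_2$ the eigenvalues of $\sS$ stay real, and two of them stay close to $1$ and $\sec^2\delta$. Therefore all $H_i$ are positive for $x\geq0$, $y\geq1$. The exterior is stably causal, since $H^{1/3}g^{\tau\tau}=-1/x-m_1/x^2-1/y$.

The function $p=x^2(x+m_2)$ has a double zero. To extend through it we use $\dd\psi'=\dd\psi+n\,\dd x$, with
\begin{equation}
n=\frac{m_1K_0-xL_0}{2x^2\sqrt{m_1(x+m_2)}}\,,\qquad L_0=\tfrac12(k-\partial_\tau)\,.
\end{equation}
The first bracket in \eqref{inverse} becomes
\begin{equation}
4p\,\partial_x^2+4\sqrt{\frac{x+m_2}{m_1}}\,(m_1K_0-xL_0)\,\partial_x+\frac{L_0^2}{m_1}+\frac{k_\perp^2}{x+m_2}\,.
\end{equation}
This is analytic at $x=0$, and the determinant of the metric is unchanged. The new component of the gauge field is $A^i_x=-v_i\cdot n+v_i\cdot\sP n/H_i$. Its first term is pure gauge, and its second is analytic because $\sP n=-L_0/\big(2\sqrt{m_1(x+m_2)}\big)$.

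Hence $x=0$ is an analytic degenerate Killing horizon generated by $K_0$, and we have a three-parameter family of supersymmetric black holes. The horizon is non-compact and reaches the second boundary. These solutions therefore differ globally from the black holes of \cite{GR,KLR}, and they lie outside the scope of the uniqueness theorem of \cite{LNO}, which assumes compact horizon sections.

\section{Conclusions}

We have extended the holographic spinning plasma ball from two thermodynamic parameters to six, and shown that a regular black hole exists throughout the range \eqref{range}. The de Sitter boundary persists in the presence of charge and acceleration. The two matrices that define the solution are, up to a sign, the extrinsic curvatures of the corner as seen from its two sides. A Killing vector that is null on both sides leads to supersymmetric solitons and black holes.

We have not shown that these black holes are stable or that they dominate an ensemble. As in \cite{ABFO}, the densities diverge at the edge of the plasma, and the one-point functions are those of the state completed by the second boundary. It would be interesting to know how they change when the plasma is instead bounded by a wall. The extremal non-supersymmetric solutions, for which $\sA$ has a Jordan block, also deserve a separate study.

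\appendix

\section{Proof of the field equations}\label{app:eom}

The equations reduce to rational identities in the data. By continuity we may assume that the $c_i$ are distinct, and we work over $\mathbb C$ in an orthonormal eigenbasis of $\sS$. Write
\begin{equation}
s=\tr\sS\,,\qquad\sY=2\sS-s\,,\qquad h=\ln H\,,\qquad\mathcal D=\partial_x\,p\,\partial_x+\partial_y\,q\,\partial_y=\tfrac14H^{1/3}\,\Box\,.
\end{equation}
The eigenvalues of $\sY$ are $Y_i=H_i-H_j-H_k$. Since $v_i\cdot v_i=H_iY_i+H_jH_k$,
\begin{equation}\label{complete}
\sum_i\frac{v_i\otimes v_i}{HH_i}=\frac{\sY}{H}+\sS^{-2}\,.
\end{equation}
Let $\mathcal A_i=\sQ v_i/H_i$ and $\mathcal B_i=\sP v_i/H_i=v_i-\mathcal A_i$. Using $\sN^{-1}=\sP^{-1}\sS\sQ^{-1}=\sQ^{-1}\sS\sP^{-1}$, we have
\begin{equation}\label{derivs}
\partial_x\mathcal A_i=-\frac{\mathcal A_i}{H_i}\,,\qquad\partial_y\mathcal A_i=\frac{\mathcal B_i}{H_i}\,,\qquad\sN^{-1}\mathcal A_i=\sP^{-1}v_i\,,\qquad\sN^{-1}\mathcal B_i=\sQ^{-1}v_i\,.
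\end{equation}

\paragraph{Maxwell equations.}
The $x$ and $y$ components of \eqref{maxwell} are trivial. The other components read
\begin{equation}
-\partial_x\frac{(\adj\sP)v_i}{H_jH_k}+\partial_y\frac{(\adj\sQ)v_i}{H_jH_k}=\frac{\mathcal A_j\times\mathcal B_k-\mathcal B_j\times\mathcal A_k}{H_jH_k}\,.
\end{equation}
Multiply by $c_j-c_k$, and use \eqref{vcond} and $(\adj\sP)(v_j\times v_k)=\sP v_j\times\sP v_k$. The left-hand side becomes
\begin{equation}
-\partial_x(\mathcal B_j\times\mathcal B_k)+\partial_y(\mathcal A_j\times\mathcal A_k)=\Big(\frac1{H_k}-\frac1{H_j}\Big)\big(\mathcal A_j\times\mathcal B_k-\mathcal B_j\times\mathcal A_k\big)\,,
\end{equation}
which is $c_j-c_k$ times the right-hand side.

\paragraph{Scalar equations.}
By \eqref{derivs}, the Killing block of $\frac14H^{1/3}X_i^{-2}F^{i\mu\rho}F^i_{\nu\rho}$ is the matrix
\begin{equation}
\mathcal F_i=\frac{(\adj\sP)(v_i\otimes v_i)\,\sQ+(\adj\sQ)(v_i\otimes v_i)\,\sP}{HH_i}\,,
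\end{equation}
and $\tr\mathcal F_i=\frac18H^{1/3}X_i^{-2}(F^i)^2$. Equation \eqref{scalar} requires that
\begin{equation}
\mathcal T=-\mathcal D\ln H_i+\tr\mathcal F_i-H_i
\end{equation}
be independent of $i$. Let $d_i$ be the diagonal entries of $\adj\sP+\adj\sQ$. Then
\begin{equation}
\mathcal D\ln H_i=\frac{d_1+d_2+d_3}{H_i}-\frac{p+q}{H_i^2}\,,\qquad\tr\mathcal F_i=\Big(\frac{Y_i}{H}+\frac1{H_i^2}\Big)(H_id_i-p-q)\,.
\end{equation}
Expanding $\det(\sP+\sQ)$ gives $\sum_lH_ld_l=H+2(p+q)$. With this relation we find
\begin{equation}\label{T}
H(\mathcal T+s)=\sum_lH_l^2d_l-s\,(p+q)\,,
\end{equation}
which does not depend on $i$.

\paragraph{Einstein equations along the Killing directions.}
The components with exactly one Killing index vanish on both sides of \eqref{einstein}. With $G=H^{1/3}\sN$, the Killing block of the Ricci tensor is
\begin{equation}
R^a{}_b=-2H^{-1/3}\big[\partial_x(p\,G^{-1}\partial_xG)+\partial_y(q\,G^{-1}\partial_yG)\big]^a{}_b\,.
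\end{equation}
We have $p\,\sN^{-1}\partial_x\sN=(\adj\sP)\sS^{-1}\sQ$, and similarly for $y$. The equation to prove is therefore
\begin{equation}
-\tfrac13\mathcal Dh-\partial_x\big[(\adj\sP)\sS^{-1}\sQ\big]-\partial_y\big[(\adj\sQ)\sS^{-1}\sP\big]=\sum_i\big(\mathcal F_i-\tfrac13\tr\mathcal F_i\big)-\tfrac23s\,.
\end{equation}
Use $\partial_x\adj\sP=\tr\sP-\sP$ and \eqref{complete}. The terms with $\sS^{-2}$ cancel, and what remains is
\begin{equation}\label{block}
\big[(\tr\sP-\sP)\adj\sS+(\adj\sP)\sY\big]\sQ+(\sP\leftrightarrow\sQ)=H(\mathcal T+s)\,.
\end{equation}
Put $\sP=\frac12\sS+\Delta$ and $\sQ=\frac12\sS-\Delta$, and define $\mathsf U*\Delta=\adj(\mathsf U+\Delta)-\adj\mathsf U-\adj\Delta$. For diagonal $\mathsf U$ its entries are $(\mathsf U*\Delta)_{11}=U_2\Delta_{33}+U_3\Delta_{22}$ and $(\mathsf U*\Delta)_{12}=-U_3\Delta_{12}$, and permutations. Comparing these two kinds of entries gives
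\begin{equation}
2(\tr\Delta-\Delta)\adj\sS+(\sS*\Delta)\sY=-(\sS\sY)*\Delta\,.
\end{equation}
The square bracket in \eqref{block} is then $\frac14s\adj\sS-\frac12(\sS\sY)*\Delta+(\adj\Delta)\sY$. Only terms even in $\Delta$ survive on the left-hand side, which becomes
\begin{equation}
\tfrac14sH+(\adj\Delta)\sS\sY+\big((\sS\sY)*\Delta\big)\Delta=\tfrac14sH+\tr(\sS\sY\adj\Delta)\,.
\end{equation}
The last step is the derivative of $(\adj\Delta)\Delta=\det\Delta$ in the direction $\sS\sY$. The result equals \eqref{T}, because $d_i=H/(2H_i)+2(\adj\Delta)_{ii}$ and $p+q=H/4+\tr(\sS\adj\Delta)$.

\paragraph{Einstein equations along $(x,y)$.}
Let $\mathcal E_{\mu\nu}$ be the left-hand side of \eqref{einstein} minus the right-hand side, and let $\alpha,\beta\in\{x,y\}$. We write $\simeq$ for equality up to multiples of $g_{\alpha\beta}$. The Ricci tensor obeys
\begin{equation}
R_{\alpha\beta}\simeq-\tfrac12\nabla_\alpha\nabla_\beta\ln(pq)-\tfrac14\tr\big(G^{-1}\partial_\alpha G\,G^{-1}\partial_\beta G\big)\,.
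\end{equation}
We rewrite it using $\sN$ and the connection $\hat\nabla$ of $\dd x^2/4p+\dd y^2/4q$. The terms $\partial h\,\partial\ln(pq)$ cancel, leaving
\begin{equation}
R_{\alpha\beta}\simeq-\tfrac12\hat\nabla_\alpha\hat\nabla_\beta\ln(pq)-\tfrac14\tr\big(\sN^{-1}\partial_\alpha\sN\,\sN^{-1}\partial_\beta\sN\big)+\tfrac1{12}(\tr\sS^{-1})^2\,.
\end{equation}
The scalars contribute $\frac12\tr\sS^{-2}-\frac16(\tr\sS^{-1})^2$ to each of these components of \eqref{einstein}.

In the $xy$ component, the $\hat\nabla$ term vanishes and the trace equals $\tr\sS^{-2}$. The gauge fields contribute $-\frac12\tr(\sY/H+\sS^{-2})$. Therefore
\begin{equation}
\mathcal E_{xy}=\tfrac14\big[(\tr\sS^{-1})^2-\tr\sS^{-2}\big]-\frac{s}{2H}=0\,.
\end{equation}
In the $xx$ component, $\hat\nabla_x\hat\nabla_x\ln(pq)=\frac12(\tr\sP^{-1})^2-\tr\sP^{-2}$ and the trace equals $\tr(\sP^{-1}-\sS^{-1})^2$. The gauge fields contribute $\frac12\tr[(\sY/H+\sS^{-2})(\sS\sP^{-1}-1)]$. Hence $\mathcal E_{xx}\simeq-[H\tr\sP+\tr(\sS\sY\adj\sP)]/(2pH)$, and similarly for $yy$. This gives
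\begin{equation}
p\,\mathcal E_{xx}-q\,\mathcal E_{yy}=-\frac1{2H}\Big[2H\tr\Delta+\tr\big(\sS\sY(\sS*\Delta)\big)\Big]=0\,,
\end{equation}
because the coefficient of $\Delta_{11}$ in the bracket is $2H+H_2H_3(Y_2+Y_3)=0$.

We have shown that $\mathcal E_{\alpha\beta}=\mathcal E\,g_{\alpha\beta}$ for some function $\mathcal E$, and that all other components vanish. Since the matter equations hold, the contracted Bianchi identity gives $\mathcal E\,\partial_\alpha\ln(pq)=0$. Thus $\mathcal E=0$, which completes the proof.

\section{Proof of supersymmetry}\label{app:susy}

We use the criterion of Gutowski and Reall \cite{GR}, in the form given in Section 2.1 of \cite{LNO}. Let $K$ be a timelike symmetry of a solution, and write
\begin{equation}
\dd s^2=-f^2\varpi^2+f^{-1}\dd s_4^2\,,\qquad\iota_K\varpi=1\,,\qquad Z_i=\frac1{fX_i}\,,\qquad A^i=\frac{\varpi}{Z_i}+\mathcal U^i\,.
\end{equation}
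Orient the base so that $\varpi\wedge\mathrm{vol}_4$ is positive. There is a local Killing spinor if $\dd s_4^2$ is K\"ahler, with anti-self-dual K\"ahler form $J$ and Ricci form $\mathcal R$, and if there are self-dual forms $\Theta^i$ such that
\begin{equation}\label{GR}
\dd\,\mathcal U^i=\Theta^i-(Z_j+Z_k)J\,,\qquad\mathcal R=\sum_i\dd\,\mathcal U^i\,,\qquad\dd\varpi+\star_4\dd\varpi=-\sum_iZ_i\Theta^i\,.
\end{equation}

\paragraph{The decomposition.}
By \eqref{bps}, $\sA K$ and $\sB K$ lie in the span of $K$ and $E$. After opposite shifts of $x$ and $y$ we have $\sA K=\beta E$ and $\sB K=-\alpha E$, for constants with $\beta-\alpha=1$. With $D=\alpha x+\beta y$,
\begin{equation}
\vartheta_x\equiv\sQ K=yK-\alpha E=DK-\alpha\sS K\,,\qquad\vartheta_y\equiv\sP K=xK+\beta E\,.
\end{equation}
Since $K\cdot v_i=1$, we have $\adj(\sS-H_i)K=v_i$. Expanding this gives
\begin{equation}
\begin{gathered}
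(\adj\sS)K=v_i+H_i(H_j+H_k-\sS)K\,,\\
K\cdot(\adj\sS)K=1\,,\qquad E\cdot(\adj\sS)K=-(x+y)\,.
\end{gathered}
\end{equation}
From $\sN K=\beta\sQ K-D\,\sQ\sS^{-1}K$ and $DE=y\vartheta_y-x\vartheta_x$ we then obtain
\begin{gather}
f=\frac{D}{H^{1/3}}\,,\qquad Z_i=\frac{H_i}{D}\,,\qquad\varpi=\frac{\sQ(\adj\sS)K}{D}-\frac{\beta H\vartheta_x}{D^2}\,,\\
\mathcal U^i=\frac{G_i\,\vartheta_x+y^2\,\vartheta_y}{D}+\sB E\,,\qquad G_i=x^2+(c_j+c_k)x+\beta c_jc_k\,.
\end{gather}
We assume $D>0$. Where $D<0$, reversing the signs of $K$, $f$, $\varpi$, $\dd s_4^2$ and $J$ gives the same conditions.

Define $\xi_x=\beta L-xE$ and $\xi_y=\alpha L+yE$, which are dual to $\vartheta_x/D$ and $\vartheta_y/D$. In the frame $(K,E,L)$ the quadratic form $\sP$ has first row $(0,\beta,x)$. Hence $p=\xi_x\cdot\sP\xi_x$, and $\sP^{-1}=\xi_x^2/p$ on one-forms that annihilate $K$. The same holds for $\sQ$ and $\xi_y$. By \eqref{inverse} the base is
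\begin{equation}
\dd s_4^2=D\Big(\frac{\dd x^2}{4p}+\frac{\dd y^2}{4q}\Big)+\frac{p\,\vartheta_x^2+q\,\vartheta_y^2}{D}\,,\qquad J=-\tfrac12\big(\dd x\wedge\vartheta_x+\dd y\wedge\vartheta_y\big)\,.
\end{equation}
The form $J$ is closed, and it is anti-self-dual because $\det(K,E,L)=1$. The complex structure is integrable because $2p\,\partial_x+\mathrm i\xi_x$ and $2q\,\partial_y+\mathrm i\xi_y$ commute. The base is thus K\"ahler, of the separable type used in \cite{CM,LNO}. The Killing vectors $E$ and $L$ have Gram determinant $pq$, so $\mathcal R=\dd[(p'\vartheta_x+q'\vartheta_y)/D]$.

For a one-form $u=(u_1\vartheta_x+u_2\vartheta_y)/D$ with coefficients depending on $(x,y)$, the component of $\dd u$ along $J$ is $-(\partial_xu_1+\partial_yu_2)J/D$. The rest of its anti-self-dual part is proportional to $\partial_yu_1/p-\partial_xu_2/q$. Its self-dual part is determined by
\begin{equation}
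\Pi_1[u]=\partial_xu_1-\partial_yu_2+\frac{2(\beta u_2-\alpha u_1)}{D}\,,\qquad\Pi_2[u]=\frac{\partial_yu_1}{p}+\frac{\partial_xu_2}{q}\,.
\end{equation}

\paragraph{The first two conditions.}
The first condition in \eqref{GR} holds because $G_i$ depends only on $x$ and $G_i'+2y=H_j+H_k$.

For the second, the quadratic symmetric functions of the eigenvalues of $\sA$, $\sB$ and $\sC$ are $-2\beta L\cdot\sA E$, $2\alpha L\cdot\sB E$ and $-2L\cdot\sC E$. Therefore
\begin{equation}
\sum_i\mathcal U^i-\frac{p'\vartheta_x+q'\vartheta_y}{D}=3\sB E-2(\tr\sB)E-2(L\cdot\sB E)K\,,
\end{equation}
which is constant and hence closed.

\paragraph{The third condition.}
Let $\varpi_1=\varpi(\xi_x)$ and $\varpi_2=\varpi(\xi_y)$. Then $D\varpi_1=-\sP\xi_x\cdot(\adj\sS)K$ and $D\varpi_2=\sQ\xi_y\cdot(\adj\sS)K$. The vector $\sP\xi_x$ is orthogonal to $K$, so it equals $n_1(x)E+n_2(x)K$, with $p=\beta n_2-xn_1$. This gives $D\varpi_1=(x+y)n_1-n_2$ and $\partial_y\varpi_1=p/D^2$. In the same way $\partial_x\varpi_2=-q/D^2$. Thus $\Pi_2[\varpi]=0=\Pi_2[\mathcal U^i]$.

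For $\Pi_1$ we use $\varpi=Z_i(A^i-\mathcal U^i)$. With $\mathcal V_i=\sQ v_i-H_i\sB E$ this reads, for each $i$,
\begin{equation}
D\varpi_1=\mathcal V_i\cdot\xi_x-H_iG_i\,,\qquad D\varpi_2=\mathcal V_i\cdot\xi_y-H_iy^2\,.
\end{equation}
We have $D\,\Pi_1[\varpi]=\Gamma+3(\beta\varpi_2-\alpha\varpi_1)$, where $\Gamma=\partial_x(D\varpi_1)-\partial_y(D\varpi_2)$. Writing the factor of three as a sum over $i$ and using $\beta\xi_y-\alpha\xi_x=DE$, we find
\begin{equation}\label{last}
D\Big(2\Pi_1[\varpi]+\sum_iZ_i\Pi_1[\mathcal U^i]\Big)=2\Gamma+\sum_i\big[2\mathcal V_i\cdot E+H_i(G_i'-2y)\big]\,.
\end{equation}
Let $b=\sB E\cdot(\xi_y-\xi_x)$. Then $\mathcal V_i\cdot E=yc_i-\alpha w_i-b$, and
\begin{align}
\Gamma&=b-2\mathcal V_i\cdot E-v_i\cdot\xi_y-G_i+y^2-H_i(G_i'-2y)\nonumber\\
&=3b-3x^2+3y^2-s_1(2x+y)-\big(1+\tfrac12\alpha\big)s_2\,.
\end{align}
Since $\sum_iw_i=-s_2/2$, the sum on the right of \eqref{last} equals $6x^2-6y^2+2s_1(2x+y)+(2+\alpha)s_2-6b=-2\Gamma$. Hence \eqref{last} vanishes, and all the conditions \eqref{GR} hold.

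\end{document}
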